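\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Q}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
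\newcommand{\rat}{\dashrightarrow}

\begin{document}
\title{Automorphisms without Equivariant Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an automorphism of a smooth, non-uniruled, complex projective
variety need not act biregularly on any minimal model, even after iteration.
This happens in every dimension $n\geq 3$ and every Kodaira dimension
$0\leq\kappa<n$. In particular, it happens for an automorphism of positive
entropy of a threefold of Kodaira dimension zero. In dimension three we give a
necessary and sufficient condition for an equivariant minimal model to exist.
We also show that, over a disc, the failure persists when log canonical pairs
are allowed as models. The last result comes from a degeneration of quartic
surfaces to a quartic containing four concurrent lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

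Let $X$ be a smooth complex projective variety which is not uniruled, and let
$G$ be a group of automorphisms of $X$. A \emph{model} of $X$ is a normal
projective variety $Y$ together with a birational map $X\rat Y$. This map turns
the elements of $G$ into birational self-maps of $Y$, and we say that $G$
\emph{acts on} $Y$ if all of them are biregular. A model is \emph{minimal} if it
has canonical singularities and $K_Y$ is nef. We do not require $Y$ to be
terminal, to be $\QQ$-factorial, or to be an output of the minimal model program
(MMP).

The group $G$ acts on a minimal model when $X$ is a surface, and also when $X$ is
of general type, because in these cases there is a distinguished one. In general,
$G$ may permute infinitely many minimal models. Two questions arise when one
tries to study automorphisms by means of the MMP.

\begin{query}\label{Q1}
Does some subgroup of finite index in $G$ act on a minimal model of $X$?
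\end{query}

\begin{query}\label{Q2}
Can this at least be achieved with worse singularities? That is, does some
subgroup of finite index act on a model $Y$ and preserve an effective
$\QQ$-divisor $B$ such that $(Y,B)$ is log canonical and $K_Y+B$ is nef?
\end{query}

Like the MMP itself, both questions have a relative form. There $X$ and $Y$ are
projective over a base on which $G$ acts trivially, and nefness is tested on
curves in the fibres. We prove that the answer to Q\ref{Q1} is negative, and that
the answer to the relative form of Q\ref{Q2} is negative as well.

Write $N^1(V)$ for the lattice of Cartier divisors on a projective variety $V$
modulo numerical equivalence. An automorphism of $X$ has \emph{positive entropy}
if it has an eigenvalue of modulus greater than $1$ on $N^1(X)$.

\begin{theorem}\label{t.main}
Let $n\geq 3$ and $0\leq\kappa\leq n-1$. There exist a smooth projective
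$n$-fold $X$ of Kodaira dimension $\kappa$ and an automorphism $f$ of $X$ such
that no iterate $f^m$, $m\geq 1$, acts on a minimal model of $X$. If
$\kappa\leq n-2$, then $f$ can be chosen to have positive entropy.
\end{theorem}
\begin{proof}
See \S\ref{s.twists}.
\end{proof}

\begin{remark}
The varieties we construct do have minimal models. By what was said above, the
ranges of $n$ and $\kappa$ cannot be enlarged. When $\kappa=n-1$ the entropy is
always zero, since an iterate preserves the fibres of the Iitaka fibration
\cite[Theorem A]{NZ} and these are curves.
\end{remark}

In dimension three the obstruction can be identified exactly. Say that a group
acting on a projective variety $V$ is \emph{bounded on $V$} if its image in
$\GL(N^1(V))$ is finite. Let $\Fix(X)$ denote the set of prime divisors contained
in the stable base locus of $K_X$. For a non-uniruled threefold this is a finite
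set, which is permuted by $G$.

\begin{theorem}\label{t.crit}
Let $X$ be a smooth, non-uniruled, projective threefold and $G\subset\Aut(X)$ a
subgroup. The following are equivalent.
\begin{enumerate}
\item[(a)] A subgroup of finite index in $G$ acts on a minimal model of $X$.
\item[(b)] For each $D\in\Fix(X)$, the stabilizer of $D$ in $G$ is bounded on $D$.
\item[(c)] For every run $X=X_0\rat X_1\rat\cdots\rat X_r$ of the MMP, a subgroup
of finite index in $G$ acts on all of the $X_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \S\ref{s.crit}.
\end{proof}

One consequence is that only rational surfaces can cause trouble.

\begin{corollary}
If no member of $\Fix(X)$ is a rational surface, then the conditions of
Theorem~\ref{t.crit} hold for every $G$.
\end{corollary}
\begin{proof}
Each $D\in\Fix(X)$ is contracted by the MMP, so it is uniruled. If it is not
rational, then the Albanese map of an equivariant resolution $\tilde D$ is a
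ruling over a curve of positive genus. The canonical class and the components of
the fibres give a finite invariant set of classes spanning $N^1(\tilde D)_\QQ$.
So the stabilizer is bounded on $\tilde D$, and hence on $D$ by
Lemma~\ref{l.bounded}(b).
\end{proof}

\subsection{Log Canonical Models}
The threefolds of Theorem~\ref{t.main} are resolutions of finite quotients. In
the positive entropy case the quotient itself is klt and has nef canonical class,
so these examples say nothing against Q\ref{Q2}. For that question we use a
different construction. Let $\Delta$ denote a disc centred at $0\in\CC$.

\begin{theorem}\label{t.lc}
There exist a complex manifold $X$ of dimension three, a projective morphism
$X\to\Delta$ whose fibres over $\Delta\setminus\{0\}$ are smooth quartic
surfaces, and an automorphism $f$ of $X$ over $\Delta$ with the following
property.

Let $Y$ be a normal complex space, projective over a smaller disc and
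bimeromorphic to $X$ over that disc, on which some $f^m$, $m\geq1$, acts. Let $B$
be an effective $f^m$-invariant $\QQ$-divisor on $Y$ such that $K_Y+B$ is
$\QQ$-Cartier and relatively nef. Then $(Y,B)$ is not log canonical.
\end{theorem}
\begin{proof}
See \S\ref{s.lc}.
\end{proof}

In this example $X$ is bimeromorphic to a smooth family $\cS$ of quartics whose
central fibre contains four lines through one point. On $\cS$ the map $f$ is a
composite of flops of these lines. The main step is Proposition~\ref{p.flop},
which produces one modification of $\cS$ on which all of the flops become
isomorphisms.

\begin{remark}
Two cases are left open. We do not decide Q\ref{Q2} when the base is a point.
Moreover, each of our automorphisms preserves a non-constant meromorphic
function, so we do not decide Q\ref{Q1} for automorphisms with a Zariski dense
orbit.
\end{remark}

\subsection{Related Work}
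For finite groups the MMP can be run equivariantly; see for instance
\cite[\S4]{PS}. There is also an equivariant MMP for large classes of
non-invertible endomorphisms, surveyed by Meng and Zhang in~\cite{MZ}. For
infinite groups of automorphisms, the problem of finding an equivariant minimal
model is discussed by Zhang in \cite[\S2]{Zhang}. He allows klt singularities, so
his formulation lies between Q\ref{Q1} and Q\ref{Q2}.

The closest earlier work is that of Lesieutre~\cite{Les}. He points out that a
flipping curve with infinite orbit prevents a step of the MMP from being
equivariant. Using a branched cover of the quotient studied by Oguiso and
Truong~\cite{OT}, he constructs a non-uniruled terminal threefold with infinitely
many $K$-negative extremal rays. Our first example in \S\ref{s.twists} is a
quotient of the same kind, and we claim no novelty for that construction. What
Theorems~\ref{t.main} and~\ref{t.crit} add is that no other choice of steps or of
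birational map can remove the difficulty.

Favre and Kuznetsova \cite[\S2]{FK} compare the degree growth of an automorphism
on an exceptional divisor with that on its centre, and the growth on a general
fibre with that on a special one. Proposition~\ref{p.centre} and
Lemma~\ref{l.unbounded} are variants of these comparisons. The flops of
\S\ref{s.flops} are those of Atiyah~\cite{Atiyah} and
Burns--Rapoport~\cite{BR}. In coordinates they have the form of the B\"acklund
transformations of Noumi and Yamada~\cite{NY}.

\section{Bounded Actions}\label{s.bounded}

\subsection*{Resolutions}
We use resolution of singularities in its functorial form. Every variety is
resolved by a sequence of blow-ups whose centres are preserved by all of its
automorphisms \cite[Chapter 3]{Kollar}. The same holds for a reduced complex
space over any relatively compact open subset~\cite{Wlo}. In particular, a group
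action lifts to this resolution and preserves a relatively ample divisor on it.

\begin{lemma}\label{l.bounded}
Let $G$ act on a projective variety $V$.
\begin{enumerate}
\item[(a)] $G$ is bounded on $V$ if and only if it fixes an ample class.
\item[(b)] Let $\pi:V'\to V$ be a surjective equivariant morphism of projective
varieties. If $G$ is bounded on $V'$, then it is bounded on $V$. The converse
holds if $G$ fixes a $\pi$-ample class, for instance if $\pi$ is finite.
\item[(c)] If $\dim V\leq 1$, then $G$ is bounded on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the image of $G$ is finite, sum an ample class over it. Conversely, let
$H$ be a fixed ample class. The set of $L\in N^1(V)_\RR$ such that $H+L$ and
$H-L$ are nef is a $G$-invariant neighbourhood of $0$. It is compact, because the
nef cone contains no line. A group of lattice automorphisms which preserves such
a set is finite.

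(b) The map $\pi^*:N^1(V)\to N^1(V')$ is injective, which gives the first claim.
For the second, let $A$ be a fixed $\pi$-ample class and $H$ a fixed ample class
on $V$. Then $A+k\pi^*H$ is fixed, and it is ample for $k\gg0$.

(c) In this case $N^1(V)$ has rank at most one.
\end{proof}

\subsection*{Centres of Divisors}
Let $X\rat Y$ be a birational map of normal projective varieties. The
\emph{centre} on $Y$ of a prime divisor $D\subset X$ is the closure of the image
of its generic point. We call $D$ \emph{exceptional over $Y$} if its centre is
not a divisor.

\begin{proposition}\label{p.centre}
Let $G$ act on normal projective varieties $X$ and $Y$, and let $X\rat Y$ be an
equivariant birational map. Let $D\subset X$ be a $G$-invariant prime divisor
with centre $Z\subset Y$. If $G$ is bounded on $Z$, then it is bounded on $D$.
\end{proposition}
\begin{proof}
Let $\tilde Y\to Y$ be the functorial resolution, and let $U$ be the functorial
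resolution of the graph of $X\rat\tilde Y$. Then $G$ acts on $U$, and there are
equivariant birational morphisms
$$
p:U\to X,\qquad r:U\to\tilde Y,\qquad q:U\to Y.
$$
Choose an ample divisor $A$ on $U$. Since $\tilde Y$ is smooth, $A-r^*r_*A$ is
defined. It is $r$-ample and is supported on the finitely many $r$-exceptional
divisors. Its $G$-orbit is therefore finite, and the sum of the orbit is an
invariant $r$-ample divisor. Adding a large multiple of the pullback of an
invariant relatively ample divisor for $\tilde Y\to Y$, we obtain an invariant
$q$-ample divisor.

Let $D_U\subset U$ be the strict transform of $D$. It maps onto $Z$, and by
restriction it carries an invariant class which is ample over $Z$. By
Lemma~\ref{l.bounded}(b), $G$ is bounded on $D_U$, and hence on $D=p(D_U)$.
\end{proof}

\begin{corollary}\label{c.persist}
In the situation of Proposition~\ref{p.centre}, suppose that $\dim X=3$ and that
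$G$ is not bounded on $D$. Then $D$ is not exceptional over $Y$.
\end{corollary}
\begin{proof}
Otherwise $\dim Z\leq1$, and Lemma~\ref{l.bounded}(c) applies to $Z$.
\end{proof}

\begin{remark}\label{r.disc}
Suppose instead that $X$ and $Y$ are normal complex spaces, projective and
bimeromorphic over a disc, that $G$ acts over the disc, and that $D$ lies in the
central fibre. Then $D$, $D_U$ and $Z$ are projective varieties. After shrinking
the disc, the proofs of Proposition~\ref{p.centre} and Corollary~\ref{c.persist}
apply without change.
\end{remark}

\section{The Criterion for Threefolds}\label{s.crit}

In this section we prove Theorem~\ref{t.crit}. We use the following two theorems
for a smooth, non-uniruled, projective threefold $X$. First, every run of the MMP
consists of finitely many divisorial contractions and flips, and ends with a
terminal minimal model \cite{Mori,KM}. Second, the canonical class of a minimal
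model is semiample \cite{Kaw92}. (The case of canonical singularities follows
from the terminal case by passing to a crepant terminal modification.) In
particular $\kappa(X)\geq0$.

\begin{lemma}\label{l.fix}
Let $Y$ be a model of $X$ with canonical singularities, and let $D\subset X$ be a
prime divisor.
\begin{enumerate}
\item[(a)] If the centre of $D$ on $Y$ is a divisor, then it lies in the stable
base locus of $K_Y$ if and only if $D\in\Fix(X)$.
\item[(b)] If $Y$ is terminal and $D$ is exceptional over $Y$, then
$D\in\Fix(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For sufficiently divisible $m$ we have $H^0(X,mK_X)=H^0(Y,mK_Y)$, as spaces of
rational $m$-canonical forms. The order of such a form along a divisor depends
only on the corresponding valuation, which gives (a). In (b), each of these forms
vanishes along $D$ to order at least $m\cdot a(D,Y)>0$, where $a(D,Y)$ is the
discrepancy.
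\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
Boundedness is not affected by passing to a subgroup of finite index. So we may
assume that $G$ preserves each member of $\Fix(X)$. Clearly (c) implies (a).

Assume (a), and let $Y$ be a minimal model on which a subgroup $G'$ of finite
index acts. Since $K_Y$ is semiample, Lemma~\ref{l.fix}(a) shows that every
$D\in\Fix(X)$ is exceptional over $Y$. By Corollary~\ref{c.persist}, $G'$ is
bounded on $D$. This proves (b).

Assume (b), and suppose by induction that a subgroup $G_i$ of finite index acts
on $X_0,\dots,X_i$. The step $X_i\rat X_{i+1}$ is determined by an extremal ray,
which is spanned by an irreducible curve $C$ with $K_{X_i}\cdot C<0$. This curve
lies in the stable base locus of $K_{X_i}$, a proper $G_i$-invariant closed
subset. Let $V$ be a component of that locus containing $C$. After shrinking
$G_i$, we may assume that $V$ is invariant.

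We claim that $G_i$ is bounded on $V$. This is clear if $V$ is a curve. Suppose
that $V$ is a surface. The map $X_i\rat X$ contracts no divisor, so by
Lemma~\ref{l.fix}(a) the centre of $V$ on $X$ belongs to $\Fix(X)$. The claim now
follows from (b) and from Proposition~\ref{p.centre}, applied to $X_i\rat X$.

Let $G_{i+1}\subset G_i$ be the kernel of the action on $N^1(V)$. For
$g\in G_{i+1}$ and $L\in N^1(X_i)$ we have
$$
L\cdot g(C)=g^*(L|_V)\cdot C=L\cdot C.
$$
So $G_{i+1}$ fixes the ray, and it therefore acts on the target of the
contraction. If the contraction is small, the action lifts to the flip, which is
the relative canonical model. Thus $G_{i+1}$ acts on $X_{i+1}$, and (c) follows.
\end{proof}

\section{Sextic Twists}\label{s.twists}

In this section we prove Theorem~\ref{t.main}. Let $E$ be the elliptic curve
$\eta^2=\xi^3+1$. The group $\mu_6$ acts on $E$, fixing the origin, by
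$\zeta\cdot(\xi,\eta)=(\zeta^2\xi,\zeta^3\eta)$. Put $R=\End(E)=\ZZ[e^{2\pi i/3}]$.
The diagonal action of $\mu_6$ on $E^2$ is by scalars, so $\GL_2(R)$ acts on the
surface $M=E^2/\mu_6$.

\begin{lemma}\label{l.M}
No infinite subgroup of $\GL_2(R)$ is bounded on $M$, or on a projective variety
which maps equivariantly onto $M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.bounded}, such a subgroup would fix a polarization of $E^2$. The
automorphism group of a polarized abelian variety is finite.
\end{proof}

The same threefold singularity occurs in both of the examples below, namely
\begin{equation}\label{e.cA2}
y_1^2-x_1^3=y_2^2-x_2^3.
\end{equation}
It is isolated, and its hyperplane section $x_2=0$ is a Du Val singularity of
type $A_2$. It is therefore terminal \cite[\S5.3]{KM}.

\subsection*{Twists over a Line}
Let $k\geq1$, and let $g\in\CC[u]$ be a polynomial of degree $6k$ with simple
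roots. Let $C$ be the smooth projective curve $z^6=g(u)$, on which $\mu_6$ acts
by $z\mapsto\zeta^{-1}z$. Let $X$ be the functorial resolution of
$$
X'=(E^2\times C)/\mu_6 .
$$
The group $\GL_2(R)$ acts on $X'$ through the first factor, and hence on $X$.

\begin{proposition}\label{p.line}
We have $\kappa(X)=0$ if $k=1$, and $\kappa(X)=1$ if $k\geq2$. No infinite
subgroup of $\GL_2(R)$ acts on a minimal model of $X$. A matrix with an
eigenvalue of modulus greater than $1$ acts on $X$ with positive entropy.
\end{proposition}
\begin{proof}
Let $\cE\to\PP^1$ be the Weierstrass fibration $y^2=x^3+g(u)$. Its total space is
smooth, and its singular fibres are cuspidal cubics lying over the roots of $g$.
The function field of $X'$ is generated by $u$ and the invariants
$x_i=z^2\xi_i$, $y_i=z^3\eta_i$. Hence $X$ is birational over $\PP^1$ to
$$
Y_0=\cE\times_{\PP^1}\cE .
$$
The only singular points of $Y_0$ are the pairs of cusps, and there $Y_0$ has
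equation~\eqref{e.cA2}. The relative dualizing sheaf of $\cE$ is the pullback of
$\cO(k)$, so $K_{Y_0}$ is the pullback of $\cO(2k-2)$. Thus $Y_0$ is a terminal
minimal model, and $\kappa(X)$ is as stated. (For $k=1$, $Y_0$ is a fibre product
of the kind studied by Schoen~\cite{Schoen}.)

The fibre of $X'$ over a root of $g$ is supported on a copy of $M$. The quotient
map is \'etale at the general point of $E^2\times\{z=0\}$, and $g=z^6$. So this
copy of $M$ has multiplicity $6$ in its fibre. The fibres of $Y_0$ are reduced,
and therefore the strict transform $D\subset X$ of $M$ is exceptional over $Y_0$.
By Lemma~\ref{l.fix}(b), $D\in\Fix(X)$. The second assertion now follows from
Lemma~\ref{l.M} and Theorem~\ref{t.crit}.

Finally, $\mu_6$ acts trivially on $N^1(E^2)$, so $N^1(E^2)_\QQ$ embeds
equivariantly in $N^1(X)_\QQ$. This gives the last assertion.
\end{proof}

\subsection*{Twists over a Plane}
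Let $k\geq3$, and let $a$ and $b$ be general forms on $\PP^2$ of degrees $2k$ and
$3k$. The curves $a=0$ and $b=0$ meet transversally. By Bertini's theorem, the
curve $a^3+b^2=0$ is smooth away from their intersection. Such curves go back to
Zariski, and the elliptic threefolds attached to them are studied in~\cite{CL}.

Let $T$ be the minimal resolution of the cyclic cover $z^6=a^3+b^2$ of $\PP^2$,
with $\mu_6$ acting by $z\mapsto\zeta^{-1}z$. The formula
$$
\varphi=(-a/z^2,\ b/z^3)
$$
defines a $\mu_6$-equivariant rational map $T\rat E$. It is a morphism, because
$T$ is smooth. The automorphism $(e,s)\mapsto(e+\varphi(s),s)$ of $E\times T$
commutes with $\mu_6$. So it induces an automorphism $f$ of the functorial
resolution $X$ of $(E\times T)/\mu_6$.

\begin{proposition}\label{p.plane}
We have $\kappa(X)=0$ if $k=3$, and $\kappa(X)=2$ if $k\geq4$. No iterate $f^m$,
$m\geq1$, acts on a minimal model of $X$.
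\end{proposition}
\begin{proof}
As before, $X$ is birational over $\PP^2$ to the Weierstrass fibration $Y_0$ with
equation $y^2=x^3+a^3+b^2$. The singular points of $Y_0$ are the points
$x=y=a=b=0$, and they are of type~\eqref{e.cA2}. The class $K_{Y_0}$ is the
pullback of $\cO(k-3)$. So $Y_0$ is a terminal minimal model, and $\kappa(X)$ is
as stated.

Over a point of $\PP^2$ with $a=b=0$, the cyclic cover has a simple elliptic
singularity. Its exceptional curve in $T$ is
$$
\Gamma=\{z^6=a^3+b^2\}\subset\PP(1,2,3),
$$
which $\varphi$ maps isomorphically onto $E$. Hence the divisor
$(E\times\Gamma)/\mu_6$ is a copy of $M$, on which $f$ acts by the matrix
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This divisor lies
over a point of $\PP^2$, whereas the fibres of $Y_0\to\PP^2$ are curves. So its
strict transform in $X$ is exceptional over $Y_0$. We conclude by
Lemma~\ref{l.fix}(b), Lemma~\ref{l.M} and Theorem~\ref{t.crit}.
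\end{proof}

\subsection*{Higher Dimension}
It remains to take products.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $(X_1,f_1)$ be one of the threefolds above, where in the case of
Proposition~\ref{p.line} we take
$f_1=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $P$ be a
product of $n-3$ curves of positive genus, and put
$$
X=X_1\times P,\qquad f=f_1\times\mathrm{id}.
$$
The Kodaira dimension of $P$ can be any integer from $0$ to $n-3$. So
Proposition~\ref{p.line} gives every $\kappa\leq n-2$, with positive entropy, and
Proposition~\ref{p.plane} gives $\kappa=n-1$.

Suppose that $f^m$ acts on a minimal model $Y$ of $X$. Canonical singularities
are rational, and a rational map from a variety with rational singularities to an
abelian variety is a morphism \cite[Lemma 8.1]{Kaw85}. Since $P$ embeds in an
abelian variety, $Y\rat P$ is a morphism, and it is $f^m$-invariant. A general
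fibre has canonical singularities, and its canonical class is the restriction of
$K_Y$. It is thus a minimal model of $X_1$ on which $f_1^m$ acts, a
contradiction.
\end{proof}

\section{Flops of Concurrent Lines}\label{s.flops}

From now on we work with complex spaces over a disc $\Delta$ with coordinate $t$,
and we shrink $\Delta$ without comment. Let $S\subset\PP^3$ be the smooth quartic
\begin{equation}
x_1^4+x_2^4+x_3^4+x_0^3x_3=0 .
\end{equation}
Its tangent plane at $o=(1:0:0:0)$ is $x_3=0$, and this plane cuts out four
distinct lines $C_1,\dots,C_4$ through $o$. Their classes $c_i\in H^2(S,\ZZ)$
satisfy
$$
c_i^2=-2,\qquad c_i\cdot c_j=1\quad(i\neq j),
$$
and $h=\sum c_i$ is the hyperplane class. Let $W$ be the group generated by the
reflections $s_i(x)=x+(x\cdot c_i)c_i$ of $H^2(S,\ZZ)$. Let $\Phi$ be the union
of the $W$-orbits of the $c_i$.

\subsection*{Periods}
By a \emph{deformation of $S$} we mean a smooth proper family $\cS\to\Delta$,
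not necessarily projective, together with an identification of its central fibre
with $S$. Parallel transport identifies $H^2(\cS_t)$ with $H^2(S)$. A nowhere
vanishing relative $2$-form then gives a \emph{period}
$\omega(t)\in H^2(S,\CC)$, defined up to a unit. We need two classical facts.

\begin{enumerate}
\item[(K1)] By the local Torelli theorem \cite[Chapter 6]{Huy}, every germ of a
holomorphic map from $(\Delta,0)$ to the period domain, sending $0$ to the period
of $S$, is the period of a deformation. Two deformations with the same period are
isomorphic over $\Delta$, by an isomorphism which is the identity on $S$.
\item[(K2)] If $\omega'(0)\cdot c_i\neq0$, then $C_i$ has normal bundle
$\cO(-1)^{\oplus2}$ in $\cS$. It can be contracted to an ordinary double point by
a map $\cS\to\bar\cS$, and the central fibre of $\bar\cS$ is the contraction of
$C_i$ in $S$. The other small resolution $\cS^+$ of $\bar\cS$, the \emph{flop} of
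$C_i$, is again a deformation of $S$. For $t\neq0$ we have $\cS_t^+=\cS_t$, and
the two identifications of $H^2(\cS_t)$ with $H^2(S)$ differ by $s_i$. In
particular, the period of $\cS^+$ is $s_i\omega$. See \cite{Atiyah,BR}.
\end{enumerate}

\begin{definition}
A deformation of $S$ is \emph{transverse} if $\omega'(0)\cdot\delta\neq0$ for
every $\delta\in\Phi$.
\end{definition}

By (K2), each of the four lines can be flopped in a transverse deformation, and
the result is again transverse.

\subsection*{The Weighted Blow-up}
Let $\cS$ be a transverse deformation, and let $\mathfrak m$ be the ideal of the
point $o$ in $\cS$. Let $V\to\cS$ be the blow-up of the ideal
\begin{equation}\label{e.J}
J=(t)+\mathfrak m^2 .
\end{equation}
In local coordinates $(x,y,t)$ at $o$, this is the weighted blow-up with weights
$(1,1,2)$. Its exceptional divisor $D$ is a copy of $\PP(1,1,2)$, and
$J\cO_V=\cO_V(-2D)$. If $\Omega$ is a nowhere vanishing holomorphic $3$-form on
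$\cS$, then
\begin{equation}\label{e.orders}
\ord_D(t)=2,\qquad\ord_D(\Omega)=3 .
\end{equation}
The strict transform of $S$ in $V$ is the ordinary blow-up of $S$ at $o$. So the
strict transforms $C_1',\dots,C_4'$ of the lines are pairwise disjoint.

\subsection*{The Toric Model}
Fix one of the lines $C_i$, and let $\bar\cS$ be its contraction. Near its
singular point, $\bar\cS$ is a deformation of a surface node, so it has an
equation $yz=\xi^2-\psi(t)$. The total space has an ordinary double point, so
$\psi$ vanishes to order exactly two. After a change of the coordinate $t$, which
does not affect $J$, the equations become
\begin{equation}\label{e.node}
yz=uv,\qquad t=u-v .
\end{equation}
The symmetry $(u,v)\mapsto(-v,-u)$ exchanges the two small resolutions. We may
therefore assume that $\cS$ is the blow-up of $(y,u)$ and $\cS^+$ the blow-up of
$(y,v)$. Conjugation of the matrix
$\left(\begin{smallmatrix}u&-z\\y&-v\end{smallmatrix}\right)$ by $\SL_2(\CC)$
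preserves~\eqref{e.node} and is transitive on $C_i$. So we may also assume that
$o$ is the point of $C_i$ where $x=u/y$ vanishes.

Then $(x,y,v)$ are coordinates on $\cS$ centred at $o$. On $\cS^+$ we have the
function
$$
x^+=v/y=x-t/y,
$$
which agrees with $x$ on the central fibre. Thus $(x^+,y,u)$ are coordinates on
$\cS^+$ centred at $o$.

The variety $yz=uv$ is toric. In the lattice dual to the characters $x,y,v$, its
cone $\sigma$ is spanned by
$$
e_1=(1,0,0),\quad e_2=(0,1,0),\quad e_3=(0,0,1),\quad e_4=(-1,1,1),
$$
which satisfy $e_1+e_4=e_2+e_3$. Over a neighbourhood of the double point, $\cS$
is given by cutting $\sigma$ along $\langle e_2,e_3\rangle$. This wall corresponds
to $C_i$, and $o$ is the fixed point of $\langle e_1,e_2,e_3\rangle$. Likewise
$\cS^+$ is given by cutting along $\langle e_1,e_4\rangle$, and there $o$ is the
fixed point of $\langle e_1,e_3,e_4\rangle$.

Since $t=xy-v=u-x^+y$, the ideal~\eqref{e.J} is monomial on both sides. It equals
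$(v)+(x,y)^2$ on $\cS$ and $(u)+(x^+,y)^2$ on $\cS^+$. Hence $V$, and its analogue
$V^+$ for $\cS^+$, are the star subdivisions of the two fans at one and the same
vector
\begin{equation}\label{e.vector}
e=(1,1,2)=e_1+e_2+2e_3=2e_1+e_3+e_4 .
\end{equation}
In the fan of $V$, the curve $C_i'$ is the wall between
$\langle e,e_2,e_3\rangle$ and $\langle e_4,e_2,e_3\rangle$. In the fan of $V^+$
it is the wall between $\langle e,e_1,e_4\rangle$ and
$\langle e_2,e_1,e_4\rangle$. The corresponding relations are
\begin{equation}\label{e.walls}
e+e_4=2e_2+3e_3,\qquad e+e_2=3e_1+2e_4 .
\end{equation}
The first relation shows that the two cones of $V$ adjacent to $C_i'$ form a
convex cone with four edges. So $C_i'$ can be contracted to a point. Cutting that
cone along its other diagonal $\langle e,e_4\rangle$ replaces $C_i'$ by a curve
on which $D$ has negative degree.

\begin{definition}\label{d.X}
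Let $V\to\bar V$ be the contraction of the four curves $C_i'$ to four normal
points, and let $\bar D$ be the image of $D$. Put
$$
X(\cS)=\Proj_{\bar V}\ \bigoplus_{m\geq0}\cO_{\bar V}(-m\bar D).
$$
\end{definition}

Away from the four points, $\bar D$ is $\QQ$-Cartier and $X(\cS)=\bar V$. Near
each of them, $X(\cS)$ is the change of diagonal just described, since that is
the small modification on which $-D$ is relatively ample. Thus $X(\cS)$ is normal,
proper over $\Delta$, and isomorphic to $V$ in codimension one. We refer to the
operation performed at $C_i'$ as the \emph{exchange} of $C_i'$. By
Definition~\ref{d.X}, it depends only on the germ of the pair $(V,D)$ along
$C_i'$.

\begin{proposition}\label{p.flop}
Let $\cS$ be a transverse deformation, and let $\cS^+$ be the flop of $C_i$. Then
the bimeromorphic map $\cS\rat\cS^+$ induces an isomorphism
$X(\cS)\cong X(\cS^+)$.
\end{proposition}
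\begin{proof}
Let $V_i$ and $V_i^+$ be obtained from $V$ and $V^+$ by exchanging $C_i'$ only.
Both map to $\bar\cS$, isomorphically away from the double point.
By~\eqref{e.walls}, the exchange replaces the wall $\langle e_2,e_3\rangle$ of $V$
by $\langle e,e_4\rangle$, and the wall $\langle e_1,e_4\rangle$ of $V^+$ by
$\langle e,e_2\rangle$. In both cases the maximal cones of the resulting fan are
$$
\langle e,e_1,e_2\rangle,\quad\langle e,e_2,e_4\rangle,\quad
\langle e,e_4,e_3\rangle,\quad\langle e,e_3,e_1\rangle .
$$
Hence $V_i\cong V_i^+$ over $\bar\cS$.

This isomorphism matches the two divisors $D$, both of which correspond to $e$.
For $j\neq i$ it also matches the two curves $C_j'$, since each is the strict
transform of the image of $C_j$ in $\bar\cS$. These curves are disjoint from
$C_i'$, so their neighbourhoods were not affected by the exchange of $C_i'$. The
spaces $X(\cS)$ and $X(\cS^+)$ are now obtained from $V_i$ and $V_i^+$ by
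exchanging the same three curves.
\end{proof}

\subsection*{Projectivity}
The flops of a projective family need not be projective. We only need
projectivity for the initial family.

\begin{proposition}\label{p.proj}
If $\cS$ is transverse and $\omega(t)\cdot h=0$ for all $t$, then $\cS$ is a
family of quartic surfaces and $X(\cS)$ is projective over $\Delta$.
\end{proposition}
\begin{proof}
The line bundle $\cO_S(1)$ extends to a line bundle $H$ on $\cS$. Its sections
extend, because $H^1(S,\cO_S(1))=0$. So we may regard $\cS$ as a subspace of
$\PP^3\times\Delta$. The seven sections $tx_0^2$ and $x_jx_l$,
$1\leq j\leq l\leq3$, generate $J\otimes H^{\otimes2}$. They define a morphism
$$
\rho:V\to\PP^6\times\Delta,\qquad\rho^*\cO(1)=2H-2D .
$$
It contracts no curve over $t\neq0$, because $H$ is ample there. It contracts no
curve in $D$, because $-D$ is ample on $D$. On the blow-up of $S$ at $o$, it is
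the projection from $o$ followed by a Veronese embedding. So the contracted
curves are the strict transforms of the lines of $S$ through $o$. These lines lie
in the tangent plane, and hence are the $C_i$.

It follows that $V\to\bar V$ is the Stein factorization of $\rho$. Thus $\bar V$
is finite over $\PP^6\times\Delta$, and $X(\cS)$ is projective over $\bar V$ by
construction.
\end{proof}

\section{Log Canonical Models}\label{s.lc}

In this section we prove Theorem~\ref{t.lc}. We first look for a sequence of
flops which returns to the family it started from.

\subsection*{The Lattice}
Let $\Lambda=\bigoplus\ZZ c_i$, a lattice of signature $(1,3)$. Put
$d=2c_1+c_2-c_3$ and $N=\ZZ h\oplus\ZZ d$. Then $h^2=4$, $h\cdot d=2$ and
$d^2=-14$, so that
\begin{equation}\label{e.form}
(ph+qd)^2=(2p+q)^2-15q^2 .
\end{equation}

\begin{lemma}\label{l.lattice}
\begin{enumerate}
\item[(a)] No element of $\Phi$ lies in $N_\CC$.
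\item[(b)] There is an element $w\in W$ which is the identity on
$N^\perp\subset H^2(S,\CC)$, and which has eigenvalues $\lambda$ and
$\lambda^{-1}$ on $N_\RR$, with $\lambda>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coefficients of $c_4$ and $c_2$ in $ph+qd$ are $p$ and $p+q$. Hence
$\Lambda\cap N_\CC=N$. The elements of $\Phi$ lie in $\Lambda$ and have square
$-2$. The form~\eqref{e.form} does not represent $-2$, since $-2$ is not a square
modulo $5$.

(b) Let $O^+(\Lambda)$ be the group of isometries of $\Lambda$ preserving the
component of $\{x^2>0\}$ which contains $h$. The group $W$ is trivial on
$\Lambda^\perp$, so we may view it as a subgroup of $O^+(\Lambda)$. We claim that
it has finite index.

Let $x\in O^+(\Lambda)h$, so that $x\cdot h$ is a positive integer. If
$x\cdot c_i<0$, then $s_i(x)\cdot h<x\cdot h$. So after applying an element of
$W$ we may assume that the integers $a_i=x\cdot c_i$ are all non-negative. Now
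$$
x=\frac13\sum_i a_i(h-c_i),\qquad 4=x^2=\frac23\sum_{i<j}a_ia_j ,
$$
and this leaves finitely many possibilities for $x$. So $W$ has finitely many
orbits on $O^+(\Lambda)h$. The stabilizer of $h$ is finite, because $h^\perp$ is
negative definite in $\Lambda$. The claim follows.

Identify $ph+qd$ with $(2p+q)+q\sqrt{15}$. Multiplication by $4+\sqrt{15}$ is
then an isometry of $N$. Some power of it acts trivially on $N^*/N$, and
therefore extends to $\Lambda$ by the identity on $\Lambda\cap N^\perp$. By the
claim, a further power lies in $W$.
\end{proof}

\subsection*{The Automorphism}
The periods orthogonal to $N$ form a submanifold of the period domain. Its
tangent space at the period of $S$ is $H^{1,1}(S)\cap N^\perp$. By
Lemma~\ref{l.lattice}(a), each $\delta\in\Phi$ defines a non-zero linear form on
this space. Choose a disc in the submanifold whose tangent vector avoids the
kernels of these countably many forms. By (K1) we obtain a transverse deformation
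$\cS$ with $\omega(t)\in N^\perp$ for all $t$. Put
$$
X'=X(\cS).
$$
By Proposition~\ref{p.proj}, $X'$ is projective over $\Delta$. For $t\neq0$ its
fibre is the smooth quartic $\cS_t$, and $N\subset N^1(\cS_t)$.

Write $w=s_{i_r}\cdots s_{i_1}$, and flop the lines $C_{i_1},\dots,C_{i_r}$ in
turn. By (K2), the resulting deformation has period $w\omega=\omega$. By (K1), it
is isomorphic to $\cS$ by an isomorphism which is the identity on $S$. Let
$f:\cS\rat\cS$ be the composite of the flops and this isomorphism. It has the
following properties.
\begin{itemize}
\item[---] It is an automorphism of $X'$ over $\Delta$, by
Proposition~\ref{p.flop}.
\item[---] It is the identity on the strict transform $S'\subset X'$ of $S$.
\item[---] For $t\neq0$ it acts on $H^2(\cS_t)$ as $w$ or $w^{-1}$, by (K2).
\end{itemize}
The central fibre of $X'$ is $S'+2D$, so $f$ preserves $D$.

\begin{lemma}\label{l.unbounded}
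The group generated by $f$ is not bounded on $D$.
\end{lemma}
\begin{proof}
Let $A$ be a relatively ample line bundle on $X'$. Intersection numbers are
constant in a flat family, so for $t\neq0$
$$
(f^m)^*A\cdot A\cdot\cS_t=(f^m)^*A\cdot A\cdot S'+2\,(f^m)^*A\cdot A\cdot D .
$$
The two eigenvectors of $w$ in $N_\RR$ are isotropic. By the Hodge index theorem,
neither is orthogonal to $A|_{\cS_t}$. Hence the left side grows like
$\lambda^m$. The first term on the right is constant, so the classes
$(f^m)^*A|_D$ take infinitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lc}]
Let $X$ be the functorial resolution of $X'$, to which $f$ lifts. Let $Y$, $B$
and $m$ be as in the theorem. By Lemma~\ref{l.unbounded},
Corollary~\ref{c.persist} and Remark~\ref{r.disc}, the centre of $D$ on $Y$ is a
divisor. We denote it again by $D$.

Regard $\Omega$ as a meromorphic $3$-form on $Y$, and set $F=\dv_Y(\Omega)+B$.
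This $\QQ$-Cartier divisor represents $K_Y+B$. It is effective, because $\Omega$
is holomorphic on the manifold $\cS$, and hence on every modification of it.

We first show that $F$ is supported on the central fibre. Let $U$ be an
equivariant resolution of the graph of $X'\rat Y$, and let $t\neq0$ be small.
Then $U_t$ is a smooth projective surface mapping birationally to $\cS_t$ and to
$Y_t$. The pullback $L$ of $K_Y+B$ to $U_t$ is nef and $f^m$-invariant. It is
therefore orthogonal to the pullbacks of the two eigenvectors of $w$ in $N_\RR$,
which span a plane of signature $(1,1)$. Since $L^2\geq0$, the Hodge index
theorem gives $L\equiv0$. So the effective divisor $F|_{Y_t}$ is numerically
trivial, and hence zero. After shrinking $\Delta$, the assertion follows.

Next, let $c$ be the smallest number such that $F'=c\dv_Y(t)-F$ is effective.
Some component of the central fibre does not occur in $F'$, and $-F'$ is
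relatively nef. Suppose that $F'\neq0$. The central fibre is connected, so it
contains a curve which meets the support of $F'$ without lying in it. This curve
has positive degree on $F'$, a contradiction. Therefore
\begin{equation}\label{e.crepant}
\dv_Y(\Omega)+B=c\dv_Y(t).
\end{equation}

Comparing the coefficients of $D$ in~\eqref{e.crepant} and
using~\eqref{e.orders}, we find $2c\geq3$. On the other hand,
\eqref{e.crepant} shows that the discrepancy of any divisor $P$ over $(Y,B)$ is
$\ord_P(\Omega)-c\ord_P(t)$. For the central fibre $P=S$ of $\cS$, this gives
$$
a(S,Y,B)=-c\leq-\tfrac32 .
$$
So $(Y,B)$ is not log canonical.
\end{proof}

\end{document}
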